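\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ii}{\mathrm i}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Quantum fractional revival on arbitrary vertex sets in circulant graphs and unitary Cayley graphs of finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine all times and all vertex sets of quantum fractional revival, under the adjacency matrix Hamiltonian, in every circulant graph and in the unitary Cayley graph of every finite ring. The answers are read from the connection set or from the structure of the ring, with no eigenvalue conditions left to check. In particular, a circulant graph on $n>2$ vertices has revival between two vertices if and only if $n$ is even, the graph is integral, and adding or deleting the antipodal perfect matching produces three mutual twins. We find the amplitudes and count these graphs. We also prove that every twin-free circulant graph on $2^k$ vertices has pretty good state transfer.
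\end{abstract}

\section{Introduction}

A continuous time quantum walk describes how an excitation spreads through a network of coupled qubits. Usually it reaches the whole network. In some networks there are special times at which it gathers again on a few vertices. This is quantum fractional revival (QFR), and it creates entanglement among those vertices. The theory for two vertices was developed in \cite{QFR,Schemes}, and for larger sets in \cite{Fund}.

Soni, Choudhary and Singh \cite{SCS} showed that the unitary Cayley graph of $\Z_n$ has QFR between two vertices only if $n$ is even. The converse, stated there as a corollary, fails: Kalita and Bhattacharjya \cite{KB} proved that the exact condition is $n=2$ or $n=2p$ with $p$ prime. They also settled quadratic unitary Cayley graphs, and cycles were settled in \cite{QFR}. For general abelian Cayley graphs, Cao and Luo \cite{CL} and Wang, Wang and Liu \cite{WWL} gave criteria for two-vertex QFR in terms of eigenvalue differences. These leave the problem of finding the connection sets that satisfy them. For perfect state transfer, that problem was solved by Ba\v si\'c \cite{Basic} for circulants, and by \'Arnad\'ottir and Godsil \cite{AG} for abelian groups with a cyclic Sylow $2$-subgroup.

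For unitary Cayley graphs of finite commutative rings, Thongsomnuk and Meemark \cite{TM} classified perfect state transfer. Jitngam, Kumam and Sriwongsa \cite{JKS} classified two-vertex QFR for commutative local rings and obtained partial results for their products. On the approximate side, Pal and Bhattacharjya \cite{PB} showed that a cycle has pretty good state transfer exactly when its order is a power of $2$. Pal \cite{Pal1,Pal2} gave sufficient conditions for other circulants of these orders.

This paper goes beyond these results in three ways.
\begin{enumerate}
\item We classify QFR in all circulant graphs, on vertex sets of every size (Theorem~\ref{main} and Corollary~\ref{circ}). The two-vertex case is Theorem~\ref{two}. The method also applies to abelian groups whose relevant Sylow subgroups are cyclic.
\item We do the same for unitary Cayley graphs of all finite rings, commutative or not (Theorem~\ref{ring}). Corollary~\ref{ringtwo} completes the classification begun in \cite{JKS}.
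\item We characterize the circulants of order $2^k$ with pretty good state transfer along times in $2\pi\Z$, and give an analogue for every prime power (Theorem~\ref{pg}).
\end{enumerate}
We first fix the terminology.

\subsection{Evolution operator}

Graphs are finite, simple and undirected, and need not be connected. A graph $X$ with adjacency matrix $A$ has the evolution operator
\[
U(t)=e^{-\ii tA},\qquad t>0.
\]
This matrix is unitary and symmetric. We write $e_u$ for the standard basis vector of a vertex $u$.

\subsection{Periodicity and perfect state transfer}

The graph is \emph{periodic} at time $t$ if $U(t)$ is a scalar matrix. It has \emph{perfect state transfer} (PST) between distinct vertices $u$ and $v$ if $U(t)e_u=\gamma e_v$ for some $t$ and some scalar $\gamma$. It has \emph{pretty good state transfer} (PGST) between them if $U(t_l)e_u\to\gamma e_v$ along some sequence of times $t_l$.

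\subsection{Quantum fractional revival}

There is \emph{QFR between two vertices} $u\ne v$ at time $t$ if
\[
U(t)e_u=\alpha e_u+\beta e_v,\qquad \beta\neq0 .
\]
It is \emph{balanced} if $|\alpha|=|\beta|$. More generally, following \cite{Fund}, there is \emph{revival on a vertex set} $K$ at time $t$ if $U(t)_{vu}=0$ for all $u\in K$ and $v\notin K$.

\section{Preliminaries}

\subsection{Circulant graphs and unitary Cayley graphs}

Let $G$ be an additive abelian group of order $n$. For $T\subseteq G$, let $A_T$ be the matrix whose $(u,v)$ entry is $1$ if $u-v\in T$ and $0$ otherwise. These matrices commute. A \emph{connection set} is a set $S=-S$ with $0\notin S$, and $\Cay(G,S)$ is the graph with adjacency matrix $A_S$. It is \emph{circulant} if $G=\Z_n$. The \emph{unitary Cayley graph} of a finite ring $R$ with $1\ne0$ is $\Cay(R,R^\times)$.

Two vertices are \emph{twins} if they have the same neighbours outside the pair. The \emph{stabilizer} of $T\subseteq G$ is the subgroup $\{g:T+g=T\}$. The twins of $0$ in $\Cay(G,S)$ are the nonzero elements of the stabilizers of $S$ and of $S\cup\{0\}$.

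At most one of these two stabilizers is nontrivial. Indeed, if $a\ne0$ stabilizes $S$ and $b\neq0$ stabilizes $S\cup\{0\}$, we obtain in turn $b\in S$, $a+b\in S$, $a\in S$ and $0\in S$, a contradiction. So the twin classes are the cosets of the larger stabilizer.

\subsection{Eigenvalues}

For a character $\chi$ of $G$ and a function $f$ on $G$, put $\hat f(\chi)=\sum_x f(x)\chi(x)$. The eigenvalues of $A_T$ are the algebraic integers $\chi(T)=\sum_{x\in T}\chi(x)$.

Call $T$ \emph{rational} if it contains every generator of $\gen x$ whenever it contains $x$. The Galois conjugates of $\chi(T)$ are the numbers $\chi(kT)$ with $\gcd(k,n)=1$. Hence $T$ is rational if and only if all $\chi(T)$ are rational numbers, in which case they are integers \cite{BM,So}. In $\Z_n$, a set is rational when membership of $x$ depends only on $\gcd(x,n)$.

Fix a nontrivial additive character $\psi$ of $\F_q$. The additive characters of the matrix ring $M_d(\F_q)$ are $Y\mapsto\psi(\operatorname{tr}BY)$ for $B\in M_d(\F_q)$. We call the rank $\rho$ of $B$ the \emph{rank} of the character. Its sum over the invertible matrices is known (see \cite{CH}):
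\begin{equation}\label{gl}
g(d,\rho)=(-1)^d\,q^{\binom d2}\prod_{k=1}^{d-\rho}(1-q^k).
\end{equation}
For completeness, here is the calculation. We may take $B=\operatorname{diag}(I_\rho,0)$. For $\rho=0$ the sum is $|GL_d(\F_q)|$. For $\rho>0$, fix the last $d-1$ columns, which span a hyperplane $V$, and sum over the first column $c$. The sum $\sum_{c\notin V}\psi(c_1)$ is $-q^{d-1}$ if $V=\{c:c_1=0\}$ and is $0$ otherwise. Thus $g(d,\rho)=-q^{d-1}g(d-1,\rho-1)$, which gives \eqref{gl}.

\subsection{Evolution operator and projection matrices}

Let $E_\chi$ be the projection with entries $(E_\chi)_{uv}=\chi(v-u)/n$. The evolution operator of $\Cay(G,S)$ is
\[
U(t)=\sum_\chi e^{-\ii t\chi(S)}E_\chi .
\]
For a subgroup $H$, let $H^\perp$ be the group of characters that are trivial on $H$. We use three standard consequences of character orthogonality.
\begin{enumerate}
\item[(F1)] $nf(x)=\sum_\chi\hat f(\chi)\overline{\chi(x)}$.
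\item[(F2)] $\sum_{\psi\in H^\perp}\psi(x)=0$ for $x\notin H$.
\item[(F3)] The matrix $\sum_\chi c_\chi E_\chi$ is block diagonal with respect to the cosets of $H$ if and only if $c_\chi$ is constant on each coset of $H^\perp$.
\end{enumerate}

\begin{definition}
The \emph{revival group} $\Gamma(t)$ is the subgroup of $G$ generated by $\{x:U(t)_{x0}\ne0\}$.
\end{definition}

Clearly $\Gamma(t)\le\gen S$. By (F3),
\begin{equation}\label{crit}
\Gamma(t)\le H\iff t\bigl(\chi(S)-(\chi\psi)(S)\bigr)\in2\pi\Z\quad\text{for all $\chi$ and all $\psi\in H^\perp$.}
\end{equation}

\begin{remark}\label{rem}
The revival group determines all revival at time $t$. Since $U(t)_{u+x,u}=U(t)_{x0}$, there is revival on $K$ if and only if $K$ is a union of cosets of $\Gamma(t)$. Symmetry of $U(t)$ also gives $U(t)_{-x,0}=U(t)_{x0}$. So there is QFR between $u$ and $v$ if and only if $\Gamma(t)=\{0,v-u\}$, a group of order $2$. This recovers the known fact that $n$ must then be even \cite{CL,WWL,SCS}.
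\end{remark}

As usual, $\phi$ is Euler's function, $\mu$ is the M\"obius function, and $\tau(n)$ is the number of divisors of $n$.

\section{Main Results}

\begin{lemma}\label{div}
Let $L$ be a finite abelian group, let $y\in L$, and let $q$ be a positive integer. Suppose that $f:L\to\Z$ has integer valued transform $\hat f$. Then $q$ divides $|L|f(y)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $q$ divides every value of $\hat f$;
\item[(b)] $y$ lies outside a subgroup $L'$, and $\hat f$ is constant modulo $q$ on each coset of $(L')^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), $|L|f(y)=\sum_\eta\hat f(\eta)\overline{\eta(y)}$. In case (b), (F2) allows us to subtract a constant from $\hat f$ on each coset of $(L')^\perp$ without changing this sum. So in both cases we may take all coefficients in the sum to be multiples of $q$. Then $|L|f(y)/q$ is a rational algebraic integer.
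\end{proof}

The next lemma extends the integrality condition for two vertices \cite{CL,WWL} to all subgroups.

\begin{lemma}\label{rat}
Suppose that $\Cay(G,S)$ has revival on a subgroup $H$ at time $t$, and that $D=S\setminus H$ is nonempty. Then $D$ is rational, and $t=2\pi a/q$ for coprime positive integers $a,q$ with $q\mid n$. Moreover, $\chi(D)$ is constant modulo $q$ on each coset of $H^\perp$.
\end{lemma}

\begin{proof}
For $\psi\in H^\perp$, the characters $\chi$ and $\chi\psi$ agree on $S\cap H$. So \eqref{crit} gives
\begin{equation}\label{diff}
\chi(D)-(\chi\psi)(D)\in(2\pi/t)\Z .
\end{equation}
By (F2), $\sum_{\psi\in H^\perp}(\chi\psi)(D)=0$. Summing \eqref{diff} over $\psi$ therefore gives $|H^\perp|\,\chi(D)\in(2\pi/t)\Z$ for every $\chi$.

The trivial character has $\chi(D)=|D|>0$, so $t/2\pi$ is a rational number, say $a/q$ in lowest terms. It follows that every $\chi(D)$ is rational. Thus $D$ is a rational set and every $\chi(D)$ is an integer. Now \eqref{diff} is the asserted congruence. Finally, Lemma~\ref{div}(b), applied to the indicator function of $D$ at a point of $D$, gives $q\mid n$.
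\end{proof}

The key step turns this congruence into a statement about $S$. Splitting a connection set along a cyclic Sylow subgroup was used for PST, with $p=2$, in \cite{AG}.

\begin{lemma}\label{step}
In the setting of Lemma~\ref{rat}, let $p$ be a prime and let $p^k>1$ divide $q$. Suppose that the Sylow $p$-subgroup $P$ of $G$ is cyclic, and write $P_j$ for its subgroup of order $p^j$. If $g\notin H$, then $\gen g+P_k$ is cyclic, and each of its generators lies in $D$ if and only if $g$ does.
\end{lemma}

\begin{proof}
Write $G=P\times L$, where $|P|=p^e$ and $p\nmid|L|$. Then $k\le e$, and $H=P_b\times L'$ for some $b$ and some $L'\le L$.

We have $\gen{(x,y)}=\gen x\times\gen y$, and $D$ is rational. So the indicator function $1_D(x,y)$ depends on $x$ only through its order. Denote its value by $f_j(y)$ when $x$ has order $p^j$. Put $f_{e+1}=0$ and $h_j=f_j-f_{j+1}$. Then $h_j$ takes values in $\{0,1,-1\}$, and
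\[
1_D(x,y)=\sum_{j=0}^e1_{P_j}(x)\,h_j(y).
\]
Choose a character $\xi_j$ of $P$ with kernel $P_j$. For each character $\eta$ of $L$ we get $(\xi_j\eta)(D)=\sum_{l\le j}p^l\hat h_l(\eta)$. Hence
\begin{equation}\label{layer}
p^j\hat h_j(\eta)=(\xi_j\eta)(D)-(\xi_{j-1}\eta)(D),
\end{equation}
where the last term is omitted for $j=0$. In particular, $p^jh_j$ has an integer valued transform.

Let $g=(x,y)$ with $x$ of order $p^r$, and let $r\le j<k$. Since $g\notin H$, one of the following holds.
\begin{itemize}
\item $r>b$. Then $\xi_j\eta$ and $\xi_{j-1}\eta$ agree on $H$. By Lemma~\ref{rat}, \eqref{layer} is divisible by $p^k$ for every $\eta$.
\item $y\notin L'$. By Lemma~\ref{rat}, multiplying $\eta$ by a character trivial on $L'$ changes neither term on the right of \eqref{layer} modulo $p^k$.
\end{itemize}
In either case Lemma~\ref{div} shows that $p^k$ divides $|L|\,p^jh_j(y)$. Since $j<k$, it follows that $p\mid h_j(y)$, and so $h_j(y)=0$. Therefore $f_r(y)=f_{\max(r,k)}(y)$. This proves the lemma, because $\gen g+P_k=P_{\max(r,k)}\times\gen y$ and $D$ is rational.
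\end{proof}

If $S\subseteq H$, then $H$ is a union of components and has revival at all times. The main theorem treats the other case.

\begin{theorem}\label{main}
Let $X=\Cay(G,S)$, and let $H$ be a subgroup with $S\not\subseteq H$. Revival on $H$ is possible only at times $t=2\pi a/q$ with $\gcd(a,q)=1$ and $q\mid n$.

Fix such a time. Assume that the Sylow $p$-subgroup of $G$ is cyclic for each prime $p\mid q$, as is always true for circulants. Let $Q$ be the subgroup of order $q$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has revival on $H$ at time $t$.
\item[(ii)] For $x\notin H$, whether $x\in S$ depends only on the subgroup $\gen x+Q$. For $G=\Z_n$, this means that it depends only on $\gcd(x,n/q)$.
\item[(iii)] There is a rational set $T$ with $T+Q=T$ and $T\setminus H=S\setminus H$.
\end{enumerate}
For any $T$ as in (iii),
\begin{equation}\label{block}
U(t)=\exp\bigl(-\ii t(A_{S\cap H}-A_{T\cap H})\bigr).
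\end{equation}
\end{theorem}

\begin{proof}
The restriction on $t$ is in Lemma~\ref{rat}.

Assume (i), and let $x\notin H$. Apply Lemma~\ref{step} successively to the maximal prime power divisors of $q$, starting from $x$. Each new element generates a subgroup containing $x$, so it also lies outside $H$. We reach a generator $x'$ of $\gen x+Q$ with $x\in S$ if and only if $x'\in S$. Since $S\setminus H$ is rational, either all generators of this subgroup lie in $S$ or none do. This proves (ii).

Given (ii), the set
\[
T=\{g\in G:\ \gen g+Q=\gen s+Q\text{ for some }s\in S\setminus H\}
\]
satisfies (iii).

Assume (iii). If $\chi\notin Q^\perp$, then $\chi(T)=0$. If $\chi\in Q^\perp$, then $\chi(T)$ is rational and is $q$ times an algebraic integer. So all eigenvalues of $A_T$ lie in $q\Z$, and $e^{-\ii tA_T}=I$. As $A_S$ and $A_T$ commute, $U(t)=e^{-\ii t(A_S-A_T)}$, which is \eqref{block}. This matrix is block diagonal with respect to the cosets of $H$, so (i) holds.
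\end{proof}

Combining a graph with a commuting periodic graph is a familiar way to construct state transfer (see, for example, \cite{PB,Pal2}). Theorem~\ref{main} shows that in circulants all revival on a subgroup not containing $S$ arises from such a combination.

\begin{corollary}\label{circ}
Let $X=\Cay(\Z_n,S)$. If $t\notin(2\pi/n)\Z$, then $\Gamma(t)=\gen S$. If $t=2\pi j/n$, then $\Gamma(t)$ is generated by those $x\in\Z_n$ for which there is a $y\in\Z_n$ with
\[
\gcd(y,n)=\gcd(x,j,n)\qquad\text{and}\qquad 1_S(y)\ne1_S(x).
\]
The vertex sets with revival at time $t$ are exactly the unions of cosets of this group.
\end{corollary}

\begin{proof}
In the first case, Theorem~\ref{main} with $H=\Gamma(t)$ forces $S\subseteq\Gamma(t)$.

In the second case $Q=\gen j$, and the gcd condition says that $y$ generates $\gen x+Q$. In particular $y\notin H$ whenever $x\notin H$. Let $B$ be the set of elements $x$ described in the statement. If $S\not\subseteq H$, then condition (ii) is equivalent to $B\subseteq H$. If $S\subseteq H$, then both $\Gamma(t)\le H$ and $B\subseteq H$ hold. So $\Gamma(t)$ and $B$ lie in the same subgroups, and $\Gamma(t)=\gen B$. The last assertion is Remark~\ref{rem}.
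\end{proof}

We now specialize to two vertices. By Remark~\ref{rem}, $n$ is even and the vertices differ by $z=n/2$. The empty graph never has QFR, and the perfect matching $S=\{z\}$ has it at every $t\notin\pi\Z$. The next theorem covers all other circulants.

\begin{theorem}\label{two}
Let $n$ be even and $S\not\subseteq\{z\}$. Let $S^*$ be the symmetric difference of $S$ and $\{z\}$, and let $m$ be the size of the twin classes of $\Cay(\Z_n,S^*)$. Then $\Cay(\Z_n,S)$ has QFR between two vertices at time $t$ if and only if
\[
S\text{ is rational},\qquad t\in(2\pi/m)\Z,\qquad t\notin\pi\Z .
\]
Thus it has such QFR if and only if it is integral and $m\ge3$. At these times
\begin{equation}\label{amp}
U(t)=e^{\ii\varepsilon t}\bigl(\cos(\sigma t)\,I-\ii\sin(\sigma t)\,A_{\{z\}}\bigr).
\end{equation}
Here $\sigma=1$ if $z\in S$ and $\sigma=-1$ otherwise. Also $\varepsilon=1$ if those twin classes are cliques and $\varepsilon=0$ otherwise.
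\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} with $H=\{0,z\}$. There is revival on $H$ exactly when $t=2\pi a/q$ with $q\mid n$ and a set $T$ as in (iii) exists. In that case \eqref{block} becomes \eqref{amp}, with $\varepsilon=1_T(0)$ and $\sigma=1_S(z)-1_T(z)$.

The coefficient of $A_{\{z\}}$ is nonzero if and only if $\sigma\ne0$ and $t\notin\pi\Z$. The condition $\sigma\neq0$ says that $T$ is $S^*$ or $S^*\cup\{0\}$. Each of these two sets is rational exactly when $S$ is. By Section~2.1, $Q$ stabilizes one of them exactly when $q\mid m$. When $q\ge3$, it stabilizes the second exactly when the twin classes are cliques.
\end{proof}

\begin{corollary}\label{count}
\begin{enumerate}
\item[(a)] Suppose that the graph in Theorem~\ref{two} has QFR between two vertices. Then this first occurs at time $2\pi/m$. The graph has PST if and only if $4\mid m$, and balanced QFR if and only if $8\mid m$.
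\item[(b)] For even $n\ge4$, the number of connection sets in $\Z_n$ that give QFR between two vertices is
\[
-\sum_{r\mid n/2,\ r>1}\mu(r)\,2^{\tau(n/r^*)},
\]
where $r^*=r$ for odd $r$ and $r^*=2r$ for even $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from $|\alpha|=|\cos t|$ and $|\beta|=|\sin t|$.

For (b), the equation $S^*=T\setminus\{0\}$ gives a bijection between the sets $S$ to be counted and the rational sets $T$ whose stabilizer has order at least $3$. The matching $S=\{z\}$ corresponds to $T=\emptyset$. A positive integer is at least $3$ exactly when it is divisible by $4$ or by an odd prime. The rational sets stabilized by the subgroup of order $q$ are the preimages of the $2^{\tau(n/q)}$ rational subsets of $\Z_{n/q}$. Inclusion and exclusion gives the formula.
\end{proof}

The PST statement in (a) is Ba\v si\'c's theorem \cite{Basic} in a different form.

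We turn to unitary Cayley graphs of rings, whose additive groups may have noncyclic Sylow subgroups. Let $R$ be a finite ring with Jacobson radical $J$. By Wedderburn's theorems,
\[
R/J=R_1\times\dots\times R_s,\qquad R_l=M_{d_l}(\F_{q_l}).
\]
Write $x_l$ for the image of $x\in R$ in $R_l$. Recall that $x$ is a unit if and only if every $x_l$ is a unit. Let $W$ be the additive group of all $x$ whose coordinates in the factors $R_l=\F_2$ are all equal. Thus $W=R$ if there is at most one such factor. Put
\[
\Delta=|J|\prod_{l=1}^sq_l^{\binom{d_l}2}.
\]

\begin{theorem}\label{ring}
In the unitary Cayley graph of $R$, write $t=2\pi\theta/\Delta$. If $\theta\in\Z$, then $U(t)=I$. Otherwise
\[
\Gamma(t)=\{x\in W:\ x_l=0\text{ for every $l$ with }q_l\theta\in\Z\}.
\]
\end{theorem}

\begin{proof}
Since $R^\times+J=R^\times$, a character that is nontrivial on $J$ has eigenvalue $0$. Any other character is a product of characters of the $R_l$, of ranks $\rho_l$ say. By \eqref{gl}, its eigenvalue is
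\begin{equation}\label{eig}
(-1)^{d_1+\dots+d_s}\,\Delta\prod_{l=1}^sw_l(\rho_l),\qquad w_l(\rho)=\prod_{k=1}^{d_l-\rho}(1-q_l^k).
\end{equation}
All eigenvalues are multiples of $\Delta$, which proves the first assertion. From now on let $\theta\notin\Z$.

Let $N_l=\{x:x_l=0\}$, so that $N_l^\perp$ consists of the characters of $R_l$. We claim that
\begin{equation}\label{coord}
\Gamma(t)\le N_l\iff q_l\theta\in\Z .
\end{equation}
We have $w_l(\rho)\equiv1\pmod{q_l}$ for every $\rho$. So multiplying a character by an element of $N_l^\perp$ changes its eigenvalue by a multiple of $\Delta q_l$. The change is exactly $\pm\Delta q_l$ if we start with all ranks full and lower $\rho_l$ by one. Now \eqref{coord} follows from \eqref{crit}. Since also $R^\times\subseteq W$, the group $\Gamma(t)$ is contained in the stated one.

For the reverse inclusion, we first show that $J\le\Gamma(t)$. Otherwise some $\psi\in\Gamma(t)^\perp$ is nontrivial on $J$. A character $\chi$ of $R/J$ with all ranks full has eigenvalue $\pm\Delta$, while $\chi\psi$ has eigenvalue $0$. Then \eqref{crit} gives $\theta\in\Z$, a contradiction.

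Put $\overline\Gamma=\Gamma(t)/J$. Left and right multiplications by units are additive automorphisms of the graph, so they preserve $\overline\Gamma$. Suppose that $q_l\theta\notin\Z$ and $R_l\ne\F_2$. By \eqref{coord}, some $x\in\overline\Gamma$ has $x_l\ne0$. The ring $R_l$ contains a field of order $q_l^{d_l}\ge3$, so it has a unit $u$ for which $u-1$ is also a unit. Multiply $x$ by the unit that is $u$ in position $l$ and $1$ elsewhere, and subtract $x$. The result is a nonzero element of $\overline\Gamma\cap R_l$. Since $R_l$ is additively generated by its units, $\overline\Gamma\cap R_l$ is a two-sided ideal of the simple ring $R_l$. Hence $R_l\le\overline\Gamma$.

Finally, suppose that there are factors $\F_2$ and that $2\theta\notin\Z$. By \eqref{coord} and $\Gamma(t)\le W$, some element of $\overline\Gamma$ has coordinate $1$ in all these factors. This element and the factors $R_l$ already found generate the stated group modulo $J$.
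\end{proof}

\begin{corollary}\label{ringtwo}
The unitary Cayley graph of a finite ring $R$ has QFR between two vertices if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $|J|=2$ and $|R|$ is a power of $2$. The times are the odd multiples of $\pi/\Delta$, and each gives PST.
\item[(b)] $R\cong\F_2^{\,k}\times\prod_{l=1}^rM_{d_l}(\F_{q_l})$ with $k\ge1$, where $r=0$ or $\gcd(q_1,\dots,q_r)\ge3$. The times are $t=2\pi\theta/\Delta$ with $2\theta\notin\Z$ and $q_l\theta\in\Z$ for $1\le l\le r$. At these times $|\beta|=|\sin\Delta t|$.
\end{enumerate}
\end{corollary}

\begin{proof}
We need $\Gamma(t)=\{0,z\}$ for some $z\ne0$. By Theorem~\ref{ring}, this requires $\theta\notin\Z$ and $|J|\le2$. When it holds, $U(t)$ has eigenvalue $\alpha+\beta\chi(z)$ at the character $\chi$.

Let $|J|=2$. Then $|\Gamma(t)|=2$ exactly when $q_l\theta\in\Z$ for all $l$. The ideal $J$ is a simple module with two elements, so some $R_l$ is $\F_2$. The condition therefore says that $2\theta$ is odd and every $q_l$ is even. The adjacency eigenvalues $\pm\Delta$ and $0$ give $\alpha+\beta=-1$ and $\alpha-\beta=1$, so $\alpha=0$.

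Let $J=0$. Then $|\Gamma(t)|=2$ exactly when there is a factor $\F_2$, $2\theta\notin\Z$, and $q_l\theta\in\Z$ for every factor $R_l\neq\F_2$. Such a $\theta$ exists precisely in case (b). Take a character with all ranks full and change its component in one factor $\F_2$. This reverses the signs of both $\chi(z)$ and the eigenvalue $\pm\Delta$. Hence $\{\alpha+\beta,\alpha-\beta\}=\{e^{\ii\Delta t},e^{-\ii\Delta t}\}$.
\end{proof}

By Corollary~\ref{count}, only $2^{k-1}$ connection sets in $\Z_{2^k}$ give exact QFR between two vertices when $k\ge2$. Our last theorem shows that approximate transfer is typical at these orders.

We use Kronecker's theorem in the following form \cite[Chapter~III]{Cassels}. Let $\lambda_j$ and $\theta_j$ be finitely many real numbers. Suppose that $\sum\ell_j\theta_j\in\Z$ whenever the $\ell_j$ are integers with $\sum\ell_j\lambda_j\in\Z$. Then there are positive integers $N_l$ such that $N_l\lambda_j\to\theta_j$ modulo $1$ for every $j$.

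\begin{theorem}\label{pg}
Let $n=p^k>1$ with $p$ prime, let $X=\Cay(\Z_n,S)$, and let $H$ be the subgroup of order $p$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has no twins.
\item[(ii)] Along some sequence of times in $2\pi\Z$, the matrix $U(t)$ converges to a nonscalar matrix that is block diagonal with respect to the cosets of $H$.
\end{enumerate}
For $p=2$, the graph has PGST between $0$ and $n/2$ along times in $2\pi\Z$ if and only if it has no twins.
\end{theorem}

\begin{proof}
Let $\omega=e^{2\pi\ii/n}$. Write $\lambda_j=\sum_{s\in S}\omega^{js}$ for $0\le j<n$, and let $E_j$ be the corresponding projection. By (F3), $\sum c_jE_j$ is block diagonal with respect to the cosets of $H$ exactly when $c_j$ depends only on $j$ modulo $p$. Every nontrivial subgroup contains $H$. So $X$ has twins exactly when $H$ stabilizes $S$ or $S\cup\{0\}$.

If $X$ has twins, then $\lambda_j\in\{0,-1\}$ whenever $p\nmid j$. Hence $e^{-\ii t\lambda_j}=1$ for $0\le j<p$ and $t\in2\pi\Z$. Any block diagonal limit is then $I$, so (ii) fails.

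Suppose that $X$ has no twins. Regard $S$ as a subset of $\{1,\dots,n-1\}$, and put
\[
F(x)=\sum_{s\in S}x^s-|S|\in\F_p[x].
\]
Modulo $p$, the $n$th cyclotomic polynomial is
\[
\Phi_n(x)=1+x^{n/p}+\dots+x^{(p-1)n/p}=(x-1)^{\phi(n)} .
\]
If $\Phi_n$ divided $F$, the quotient would have degree less than $n/p$, so the coefficients of $F$ would be constant on the cosets of $H$. Then $1_S$ would be constant on $H\setminus\{0\}$ and on every other coset, and $X$ would have twins. So $\Phi_n\nmid F$. Since $F(1)=0$, we obtain
\[
F(1+y)=cy^d+\text{higher terms},\qquad c\ne0,\quad 1\le d<\phi(n).
\]

Identify $\Z[\omega]/p\Z[\omega]$ with $\F_p[y]/(y^{\phi(n)})$ by sending $\omega$ to $1+y$. Let $\kappa:\Z[\omega]\to\F_p$ send an element to $c^{-1}$ times the coefficient of $y^d$ in its image. This map is additive and vanishes on $\Z$. The image of $\lambda_j-|S|$ is
\[
F\bigl((1+y)^j\bigr)=cj^dy^d+\text{higher terms},
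\]
so $\kappa(\lambda_j)=j^d$. Consequently $\sum\ell_j\lambda_j\in\Z$ implies $\sum\ell_jj^d\equiv0\pmod p$.

Kronecker's theorem with $\theta_j=j^d/p$ now gives
\[
U(2\pi N_l)\longrightarrow\sum_je^{-2\pi\ii j^d/p}E_j .
\]
The coefficients depend only on $j$ modulo $p$, and they differ at $j=0$ and $j=1$. This proves (ii).

For $p=2$ the limit is $\sum_j(-1)^jE_j=A_{\{n/2\}}$, which gives PGST. Conversely, PGST between $0$ and $n/2$ along times in $2\pi\Z$ implies (ii) by translation invariance.
\end{proof}

\begin{corollary}
For $n=2^k\ge4$, the proportion of connection sets in $\Z_n$ that give PGST is at least $1-2^{1-n/4}$.
\end{corollary}

\begin{proof}
There are $2^{n/2}$ connection sets. Those with twins correspond to the subsets of $\Z_{n/2}$ closed under negation, and there are $2^{n/4+1}$ of these.
\end{proof}

\begin{example}
For $R=\Z_n$ we have $\Delta=n/\prod_{p\mid n}p$. By Theorem~\ref{ring}, the unitary Cayley graph has
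\[
\Gamma(t)=\begin{cases}
\{0\}&\text{if $\Delta t/2\pi$ is an integer},\\
p\Z_n&\text{if $\Delta t/2\pi$ has reduced denominator a prime $p\mid n$},\\
\Z_n&\text{otherwise.}
\end{cases}
\]
So for $1<k<n$, a minimal nonempty set with revival has $k$ vertices at some time if and only if $n/k$ is prime. The case $k=2$ recovers the classification in \cite{KB}.
\end{example}

\begin{example}
Let $n=24$ and $S=\{x:3\nmid x\}\cup\{12\}$. Then $S^*$ defines $K_{8,8,8}$, so $m=8$. By Theorem~\ref{two}, there is balanced QFR at time $\pi/4$ and PST at time $\pi/2$.
\end{example}

\begin{example}\label{sharp}
For $R=\F_2\times M_2(\F_3)$ we have $\Delta=3$. Corollary~\ref{ringtwo} gives QFR at $t=2\pi/9$ with $|\beta|=\sqrt3/2$. A formula of the form \eqref{block} with $|H|=2$ would give $|\beta|\in\{0,\sin(2\pi/9)\}$. So the hypothesis on Sylow subgroups in Theorem~\ref{main} cannot be dropped.
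\end{example}

\begin{example}
The graph $\Cay(\Z_{16},\{\pm1,\pm3\})$ has no twins, so it has PGST by Theorem~\ref{pg}. The criteria of \cite{Pal2} do not apply to it. They require $S$ to meet some gcd class in a number of elements congruent to $2$ modulo $4$, or to contain exactly one of $n/2$ and $n/4$.
\end{example}

\section{Conclusion}

We determined every vertex set with fractional revival, at every time, in all circulant graphs and in the unitary Cayley graphs of all finite rings. Revival between two vertices of an integral circulant is governed by one integer, the size of the twin classes after the antipodal matching is added or deleted. We also showed that circulants of order $2^k$ have PGST along multiples of $2\pi$ exactly when they have no twins, so almost all of them have PGST.

Two questions are not settled here. One is to describe the connection sets with revival when the relevant Sylow subgroups are not cyclic, where Example~\ref{sharp} shows that other mechanisms occur. The other is to classify PGST along arbitrary times in circulants that have twins or whose order is not a power of $2$.

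\end{document}
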